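\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

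\title{On hidden polynomials and character sums over matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a squarefree monic polynomial of degree $d$ over a large finite field with $q$ elements can be recovered from $d+1$ quantum queries to its Legendre symbol, using $\sqrt{(d+1)!}\,(d\log q)^{O(1)}$ gates, and that $d$ queries do not suffice when $d \ge 2$. This determines the exact quantum query complexity of the reconstruction problem of Russell and Shparlinski, and attains it in polynomial time for every fixed degree.
\end{abstract}

\maketitle

\section{Introduction}

The values of a multiplicative character along a polynomial are a basic example of a pseudorandom sequence. Damg{\aa}rd proposed the linear case as a cryptographic generator \cite{Damgard}. The resulting Legendre pseudorandom function is used in multiparty computation \cite{GRRSS}, and its versions of higher degree have been the subject of much cryptanalysis \cite{BBUV, KKK}. The linear case also gave one of the early examples of an efficient quantum algorithm for a problem with no known efficient classical solution \cite{vDHI}.

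Let $\F$ be a finite field with $q$ elements, and let $\chi$ be a character of $\F^\times$ of order $\ell>1$, with $\chi(0)=0$. For $f\in\F[T]$, define $L_f\colon \F\to\Z/\ell\Z$ by $\chi(f(x))=e^{2\pi i L_f(x)/\ell}$ if $f(x)\ne0$, and by $L_f(x)=0$ otherwise. A \emph{query} is an application of the unitary operator
$$\ket{x,b}\mapsto\ket{x,b+L_f(x)},\qquad x\in\F,\ b\in\Z/\ell\Z.$$
Multiplying $f$ by an $\ell$-th power changes $L_f$ only at the new zeros. It is therefore natural to assume that $f$ is \emph{reduced}, meaning that it is monic and that each of its irreducible factors has multiplicity less than $\ell$. For the Legendre symbol, $\ell=2$ and the reduced polynomials are the squarefree monic ones. Russell and Shparlinski \cite{RS} introduced the problem of recovering such a polynomial, of known degree $d$, from these queries.

For $d=1$, van Dam, Hallgren and Ip \cite{vDHI} solved the problem in time polynomial in $\log q$. For prime $q$ and $d\le q^{1/2-\varepsilon}$, Russell and Shparlinski showed that $\lceil 2(d+1)/\varepsilon\rceil$ queries suffice. Their proof establishes the existence of a suitable measurement, but does not give an efficient circuit for it. Recently, Kopparty \cite{Kopparty} found a classical algorithm running in time $q^{O(1)}$. It allows $d$ to be a small multiple of $\sqrt q$ and tolerates a fraction of errors slightly below $1/8$. For $d=2$ and prime $q$, a quantum algorithm with $2^{O(\sqrt{\log q})}$ gates and queries is reported in \cite[Section 10.20.2]{Senge}. These works leave open the exact number of queries that are needed, and whether an efficient algorithm can achieve this number.

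In this work, we answer both questions. Our first theorem (Theorem~\ref{thm:amplified}) gives the algorithm. Throughout the paper, implied constants are absolute.

\begin{theorem}\label{thm:main}
There is a quantum algorithm with the following property. For any $\F$, any $\chi$, any $d\ge1$ and any reduced $f$ of degree $d$, it makes $d+1$ non-adaptive queries to $L_f$, uses $\sqrt{(d+1)!}\,(d\log q)^{O(1)}$ further gates, and outputs $f$ with probability
$$1-O\left(\frac{128^d\,((d+1)!)^2}{q}\right).$$
\end{theorem}

Our second theorem (Corollary~\ref{cor:exact}) says that the number of queries is optimal, even among algorithms with unlimited running time. Its lower bound comes from the dimension argument of Farhi, Goldstone, Gutmann and Sipser \cite{FGGS}.

\begin{theorem}\label{thm:main-exact}
Let $\chi$ be the Legendre symbol, and fix $d\ge2$. As $q\to\infty$, every quantum algorithm making $d$ queries recovers a uniformly random squarefree monic polynomial of degree $d$ with probability at most $1/d!+o(1)$. Consequently, for all sufficiently large odd $q$, the bounded-error quantum query complexity of the reconstruction problem is exactly $d+1$.
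\end{theorem}

For an oracle that returns the value $f(x)$ itself, the analogous optimal algorithm was found by Childs, van Dam, Hung and Shparlinski \cite{CvDHS}. Their algorithm relies on the linearity of that oracle in $f$, which is not available here.

The proof of Theorem~\ref{thm:main} passes from character sums over polynomials to character sums over matrices. Put $n=d+1$, and regard the $n$ queried points as the roots of a polynomial $g$. The phase attached to $g$ is then the value at $g$ of a Dirichlet character $\theta_f$ modulo $f$. The period of this character imposes only one linear condition on the Fourier transform in the coefficients of $g$. We therefore replace $\theta_f$ with the function
$$X\mapsto \chi(\det f(X))\,\overline{\chi}\left(\det(e_1,Xe_1,\dots,X^{n-1}e_1)\right)$$
on $n\times n$ matrices. We show that its Fourier transform is concentrated on matrices of corank one. If one measures only the left kernel in the Fourier basis, and then measures $X$, one can read off the entire polynomial $f$.

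The queries supply this function only at matrices whose eigenvalues lie in $\F$, which make up a fraction of about $1/n!$. We fill in the rest by alternating two reflections. One tests whether $X$ has $n$ distinct eigenvalues in $\F$, and the other tests the kernel of the Fourier variable. Neither depends on $f$, so this step needs no further queries.

Several of the ingredients are borrowed from other subjects. The rank one perturbations that we use are those of pole assignment in control theory \cite{Wonham}. The twist by the determinant above is a finite field version of the one used to obtain the Calogero--Moser system by Hamiltonian reduction \cite{KKS, FG}. The last step is amplitude amplification \cite{BHMT}, with reflections independent of the input state as in \cite{MW, BCCKS}.

Without the last step, the algorithm tolerates a large amount of noise. The following theorem (Theorem~\ref{thm:noisy}) gives a list decoder. For the Legendre symbol and fixed $d$, it corrects any constant fraction of errors below $1/2$ in time $(\log q)^{O(1)}$.

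\begin{theorem}\label{thm:main-noisy}
Let $\xi\colon\F\to\C$ take values of absolute value one. Let $n=d+1$ and $0<\varepsilon\le1$, and suppose that $q\ge80\cdot128^d\,n!\,\varepsilon^{-2n}$. There is a circuit with $(d\log q)^{O(1)}$ gates which, given $n$ copies of $q^{-1/2}\sum_x\xi(x)\ket x$, outputs each reduced $f$ of degree $d$ satisfying
$$\Big|\sum_{x\in\F}\xi(x)\overline\chi(f(x))\Big|\ge\varepsilon q$$
with probability at least $\varepsilon^{2n}/(5\,n!)$.
\end{theorem}

Since $\chi$ is arbitrary and repeated factors are allowed, our results also apply to the problem of interpolation from high powers \cite{IKSSS}, when the oracle accepts quantum queries (Corollary~\ref{cor:powers}).

The gate count in Theorem~\ref{thm:main} is polynomial in $\log q$ for $d=O(\log\log q/\log\log\log q)$. We do not obtain a bound that is polynomial in $d$, and our results say nothing about an adversary who is restricted to classical queries.

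\section{Preliminaries}

Fix $d\ge1$ and put $n=d+1$. Let $\cP_m$ be the set of monic polynomials of degree $m$ in $\F[T]$, and let $\cS_m\subset\cP_m$ consist of those with $m$ distinct roots in $\F$. For a square matrix $X$, let $P_X=\det(T-X)$. For a finite set $\Omega$, we write $L^2(\Omega)$ for the space of complex functions on $\Omega$, with the inner product given by counting measure. We will use the two numbers
$$\sigma=\frac{\abs{\cS_n}}{q^n}=q^{-n}\binom qn,\qquad \eta=\frac{128^d}{q}.$$
Note that $1-n^2/q\le n!\,\sigma\le1$.

\subsection{Characters attached to polynomials}

For a monic polynomial $h$, let $R_h=\F[T]/(h)$ and $\varphi(h)=\abs{R_h^\times}$, with $\varphi(1)=1$. The resultant $\Res(h,g)=\prod_{h(y)=0}g(y)$, where the roots are counted with multiplicity, is the determinant of multiplication by $g$ on $R_h$. Hence
$$\theta_h(g)=\chi(\Res(h,g))$$
is a Dirichlet character modulo $h$. Since $dn$ is even, for any $h\in\cP_d$ and $x_1,\dots,x_n\in\F$ we have
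\begin{equation}\label{eq:reciprocity}
\theta_h\Big(\prod_{i=1}^n(T-x_i)\Big)=\prod_{i=1}^n\chi(h(x_i)).
\end{equation}

\begin{lemma}\label{lem:nonprincipal}
For monic $f$ and $h$, the character $\theta_f\overline{\theta_h}$ modulo $fh$ is principal if and only if $f/h$ is an $\ell$-th power in $\F(T)$. In particular, if $f\in\cP_d$ is reduced and $h\in\cP_d$ is different from $f$, then $\theta_f\overline{\theta_h}$ is not principal.
\end{lemma}

\begin{proof}
Write $f/h=\prod_P P^{e_P}$, where $P$ runs over the monic irreducible factors of $fh$. On units, the character is $\prod_P\chi^{e_P}(\Res(P,\cdot))$. The map $\Res(P,\cdot)\colon R_P^\times\to\F^\times$ is the norm, and so it is surjective. By the Chinese remainder theorem, the character is principal exactly when $\ell\mid e_P$ for all $P$. If $f$ is reduced then $e_P<\ell$, so this condition forces $e_P\le0$ for all $P$. Thus $f\mid h$, and $h=f$ if the degrees agree.
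\end{proof}

We recall Weil's Riemann hypothesis for Dirichlet $L$-functions \cite[Chapters 4 and 9]{Rosen}. If $\vartheta$ is a non-principal Dirichlet character whose modulus has degree $D$, then
\begin{equation}\label{eq:weil}
\sum_{m\ge0}z^m\sum_{g\in\cP_m}\vartheta(g)=\prod_{i=1}^{D-1}(1-\omega_iz),\qquad\abs{\omega_i}\le\sqrt q.
\end{equation}

\begin{lemma}\label{lem:weil}
Let $\vartheta$ be a non-principal Dirichlet character whose modulus has degree at most $2d$. For $1\le m\le n$, both $\sum_{g\in\cP_m}\vartheta(g)$ and $\sum_{g\in\cS_m}\vartheta(g)$ have absolute value at most $8^dq^{m/2}$.
\end{lemma}

\begin{proof}
The first bound follows directly from \eqref{eq:weil}. The second sum is the $m$-th elementary symmetric polynomial in the numbers $\vartheta(T-x)$, for $x\in\F$. Their power sums satisfy $\abs{p_i}\le2d\,q^{i/2}$, by \eqref{eq:weil} for $i=1$ and trivially for $i\ge2$. By Newton's identities, the sum is the coefficient of $z^m$ in $\exp\left(-\sum_ip_i(-z)^i/i\right)$. Its absolute value is therefore at most the coefficient of $z^m$ in $(1-\sqrt q\,z)^{-2d}$, which is $\binom{2d+m-1}{m}q^{m/2}\le2^{3d}q^{m/2}$.
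\end{proof}

\subsection{Cyclic vectors}\label{subsec:cyclic}

A matrix $Z\in\Mat_d(\F)$ is \emph{cyclic} if $\det(c,Zc,\dots,Z^{d-1}c)\ne0$ for some column vector $c$. The cyclic matrices with characteristic polynomial $h$ form one conjugacy class, with centralizer $R_h^\times$. There are thus $\abs{\GL_d(\F)}/\varphi(h)$ of them. We denote the adjugate of a matrix by $\adj$.

\begin{lemma}\label{lem:cyclic}
Let $Z\in\Mat_d(\F)$ be cyclic, and let $h=P_Z$. There exist $\gamma\in\F^\times$ and linear isomorphisms $c\mapsto\tilde c$ and $r\mapsto\tilde r$, from the spaces of column vectors and of row vectors onto $R_h$, such that
$$\det(c,Zc,\dots,Z^{d-1}c)=\gamma\Res(h,\tilde c),\qquad r\adj(T-Z)c\equiv\tilde r\tilde c\pmod h.$$
\end{lemma}

\begin{proof}
Choose $c_0$ with $\gamma=\det(c_0,Zc_0,\dots,Z^{d-1}c_0)\ne0$. Define $\tilde c$ by $c=\tilde c(Z)c_0$, and put $\tilde r=r\adj(T-Z)c_0$. The first identity holds because $\det\tilde c(Z)=\Res(h,\tilde c)$. The second holds because $\adj(T-Z)Z\equiv T\adj(T-Z)$ modulo $h$. If $\tilde r=0$, then $r\adj(T-Z)c=0$ for all $c$, since this polynomial has degree less than $d$. Its coefficient of $T^{d-1}$ is $rc$, so $r=0$.
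\end{proof}

For $X\in\Mat_n(\F)$, put
$$\kappa(X)=\det(e_1,Xe_1,\dots,X^{n-1}e_1).$$
Let $\cK=\{K\in\GL_n(\F)\mid Ke_1=e_1\}$, so that $\abs\cK=q^d\abs{\GL_d(\F)}$. For $g\in\cP_n$, let $C_g$ be its companion matrix, with $C_ge_i=e_{i+1}$ for $i<n$. The map
\begin{equation}\label{eq:bijection}
\cP_n\times\cK\to\{X\mid\kappa(X)\ne0\},\qquad(g,K)\mapsto KC_gK^{-1}
\end{equation}
is a bijection. Its inverse is given by $g=P_X$ and $K=(e_1,Xe_1,\dots,X^{n-1}e_1)$. It follows that the formula
$$(\Lambda u)(X)=\abs\cK^{-1/2}\,u(P_X)\,\overline\chi(\kappa(X))$$
defines an isometry $\Lambda\colon L^2(\cP_n)\to L^2(\Mat_n(\F))$. Let $S$ be the operator of multiplication by the indicator function of $\{X\mid P_X\in\cS_n\}$. Then $S\Lambda u=\Lambda(1_{\cS_n}u)$.

\subsection{The Fourier transform on matrices}

Fix a non-trivial additive character $\psi$ of $\F$. The unitary Fourier transform on $L^2(\Mat_n(\F))$ is
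$$\widehat G(Y)=q^{-n^2/2}\sum_XG(X)\psi(\tr XY).$$
Let $\cA$ be the set of the $q^d$ row vectors $a$ of length $n$ with $ae_1=1$. For $a\in\cA$, define
$$(\Pi_aG)(X)=q^{-n}\sum_{b\in\F^n}G(X+ba),$$
where $b$ runs over column vectors. In the Fourier basis, $\Pi_a$ is multiplication by the indicator function of $\{Y\mid aY=0\}$.

Let $\Pi_a^0$ be the operator which, in the Fourier basis, is multiplication by the indicator function of the set of $Y$ for which $a$ is the \emph{only} element of $\cA$ satisfying $aY=0$. The projections $\Pi_a^0$ are mutually orthogonal, and $\Pi_a^0\Pi_a=\Pi_a^0$. We put
$$\Pi=\sum_{a\in\cA}\Pi_a^0.$$

For $a\in\cA$, the polynomial
$$h_{X,a}=a\adj(T-X)e_1$$
is monic of degree $d$. The determinant formula for a rank one perturbation reads
\begin{equation}\label{eq:rank-one}
P_{X+ba}=P_X-a\adj(T-X)b.
\end{equation}
It gives $h_{X+ba,a}=P_{X+ba}-P_{X+(b+e_1)a}=h_{X,a}$. For $h\in\cP_d$, let $E_{a,h}$ be multiplication by the indicator function of $\{X\mid h_{X,a}=h\}$. Then $E_{a,h}$ commutes with $\Pi_a$, and $\sum_hE_{a,h}=1$.

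\section{Recovering a polynomial from its matrix state}

In this section, we show how to recover $f$ from the image under $\Lambda$ of the whole character $\theta_f$. We begin with an exact formula for the mean square of the averages $\Pi_a\Lambda u$ (Proposition~\ref{prop:identity}). In Section~\ref{subsec:estimates}, we evaluate it for the functions $u$ that we need. We then describe the measurement that finds $f$, and prove its correctness in Theorem~\ref{thm:decoder}.

\subsection{A mean square identity}

Let $h\in\cP_d$. We call a monic divisor $k$ of $h$ \emph{admissible} if $\theta_h$ is trivial on the kernel of the surjection $R_h^\times\to R_{h/k}^\times$. In this case, $\theta_h$ is induced from a Dirichlet character $\theta_{h,k}$ modulo $h/k$. The divisor $k=1$ is always admissible, and $\theta_{h,1}=\theta_h$. The kernel has size
$$m_{h,k}=\varphi(h)/\varphi(h/k)\le q^{\deg k}.$$

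\begin{proposition}\label{prop:identity}
For any $u\in L^2(\cP_n)$ and any $h\in\cP_d$,
$$\sum_{a\in\cA}\norm{E_{a,h}\Pi_a\Lambda u}^2=q^{-n}\sum_{k}m_{h,k}\Big|\sum_{g\in\cP_{n-\deg k}}u(kg)\overline{\theta_{h,k}(g)}\Big|^2,$$
where $k$ runs over the admissible divisors of $h$.
\end{proposition}

\begin{proof}
Let $a_0=(1,0,\dots,0)$, and let $K_a\in\cK$ be the identity matrix with its first row replaced by $a$. Then $\det K_a=1$ and $aK_a^{-1}=a_0$. The substitution $X'=K_aXK_a^{-1}$ preserves $P_X$ and $\kappa(X)$, carries $\Pi_a$ to $\Pi_{a_0}$, and satisfies $h_{X',a_0}=h_{X,a}$. Hence all the $q^d$ terms on the left hand side are equal, and it suffices to compute the one with $a=a_0$.

Write
\begin{equation}\label{eq:blocks}
X=\begin{pmatrix}\alpha&r\\c&Z\end{pmatrix},\qquad Z\in\Mat_d(\F).
\end{equation}
The operator $\Pi_{a_0}$ averages over $\alpha$ and $c$, and we have
$$h_{X,a_0}=P_Z,\qquad P_X=(T-\alpha)P_Z-r\adj(T-Z)c,\qquad\kappa(X)=\det(c,Zc,\dots,Z^{d-1}c).$$
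For the last identity, note that the last $d$ coordinates of $X^ie_1$ form the vector $Z^{i-1}c$ plus a linear combination of $c,\dots,Z^{i-2}c$. Thus only cyclic $Z$ with $P_Z=h$ contribute.

Fix such a $Z$ and a row $r$, and use Lemma~\ref{lem:cyclic}. As $\alpha$ varies, $P_X$ runs once over the elements of $\cP_n$ that are congruent to $-\tilde r\tilde c$ modulo $h$. Let $k=\gcd(\tilde r,h)$. Then $-\tilde r$ is the product of $k$ and a unit of $R_h$, and we may absorb this unit into $\tilde c$. We get
\begin{align*}
\abs{(\Pi_{a_0}\Lambda u)(X)}&=\abs\cK^{-1/2}q^{-n}\Big|\sum_{\tilde c\in R_h}\overline{\theta_h(\tilde c)}\sum_{\substack{g'\in\cP_n\\g'\equiv k\tilde c\ (h)}}u(g')\Big|\\
&=\abs\cK^{-1/2}q^{-n}\Big|\sum_{g\in\cP_{n-\deg k}}u(kg)\sum_{\substack{\tilde c\in R_h^\times\\\tilde c\equiv g\ (h/k)}}\overline{\theta_h(\tilde c)}\Big|.
\end{align*}
The last inner sum is either empty or a sum over a coset of the kernel of $R_h^\times\to R_{h/k}^\times$. It vanishes if $k$ is not admissible, and equals $m_{h,k}\overline{\theta_{h,k}(g)}$ otherwise.

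There are $q^n$ choices of $(\alpha,c)$, there are $\abs{\GL_d(\F)}/\varphi(h)$ choices of $Z$, and there are $\varphi(h/k)$ choices of $r$ that lead to a given $k$. The square of the sum in the statement therefore appears with the coefficient
$$q^d\cdot q^n\cdot\frac{\abs{\GL_d(\F)}\,\varphi(h/k)}{\varphi(h)}\cdot\frac{q^{-2n}m_{h,k}^2}{q^d\abs{\GL_d(\F)}}=q^{-n}m_{h,k}.\qedhere$$
\end{proof}

\subsection{Estimates for a hidden polynomial}\label{subsec:estimates}

For the rest of this section, fix a reduced $f\in\cP_d$. Define $u_f\in L^2(\cP_n)$ and the \emph{matrix state} $\Phi$ of $f$ by
$$u_f=q^{-n/2}\theta_f,\qquad\Phi=\Lambda u_f.$$
Put $\delta=\norm\Phi^2$ and $\sigma'=\norm{S\Phi}^2$. The elements of $\cP_n$ are equidistributed modulo $f$, so $\delta=\varphi(f)/q^d$. A random $n$-element subset of $\F$ contains a root of $f$ with probability at most $nd/q$. Therefore,
\begin{equation}\label{eq:norms}
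1-\frac dq\le\delta\le1,\qquad\sigma\Big(1-\frac{nd}q\Big)\le\sigma'\le\sigma.
\end{equation}

\begin{proposition}\label{prop:estimates}
Write $\Pi_a\Phi=G_a+H_a$, where $G_a=E_{a,f}\Pi_a\Phi$. Then
$$\sum_{a\in\cA}\norm{G_a}^2=\delta^2,\qquad\sum_{a\in\cA}\norm{H_a}^2\le\eta,\qquad\norm{\Pi(S-\sigma)\Phi}^2\le5\eta.$$
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:identity} to $u=wu_f$, where $w=1$ or $w=1_{\cS_n}-\sigma$.

Suppose first that $h=f$. If $k\ne1$, then $\theta_f(kg)=0$ for every $g$. Hence the right hand side of Proposition~\ref{prop:identity} is $\abs{\ip{wu_f}{u_f}}^2$. For $w=1$ this is $\delta^2$, which proves the first assertion. For $w=1_{\cS_n}-\sigma$ it is $\abs{\sigma'-\sigma\delta}^2$. By \eqref{eq:norms}, this is at most $(\sigma nd/q)^2\le q^{-2}\le\eta$.

Now suppose that $h\ne f$. Let $k$ be an admissible divisor of $h$, and put $j=\deg k$. By Lemma~\ref{lem:nonprincipal}, the character $\vartheta=\theta_f\overline{\theta_{h,k}}$ modulo $fh/k$ is not principal. We claim that both of the sums
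$$\sum_{g\in\cP_{n-j}}\vartheta(g),\qquad\sum_{g\in\cP_{n-j}}1_{\cS_n}(kg)\vartheta(g)$$
have absolute value at most $8^dq^{(n-j)/2}$. For the first sum, this is Lemma~\ref{lem:weil}. The second sum vanishes unless $k$ is a product of distinct linear factors. In that case, it is the sum over $\cS_{n-j}$ of the character modulo $fh$ induced by $\vartheta$, and Lemma~\ref{lem:weil} applies again.

It follows that for $w=1$, the pair $(h,k)$ contributes at most
$$q^{-n}\cdot q^j\cdot q^{-n}\cdot64^dq^{n-j}=64^dq^{-n}.$$
There are at most $2^dq^d$ pairs, so their total contribution is at most $\eta$. This proves the second assertion. For $w=1_{\cS_n}-\sigma$, the total contribution of these pairs is at most $4\eta$. The third assertion follows, since $\norm{\Pi G}^2\le\sum_a\norm{\Pi_aG}^2$ for every $G$.
\end{proof}

Next, we show that the Fourier transform of $G_a$ rarely sees a left kernel containing a second element of $\cA$.

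\begin{proposition}\label{prop:corank}
For any $a\in\cA$,
$$\norm{(1-\Pi_a^0)G_a}^2\le\frac{2^d}{q-1}\norm{G_a}^2.$$
\end{proposition}

\begin{proof}
The function $\widehat{G_a}$ is supported on $\{Y\mid aY=0\}$. The solutions $a'\in\cA$ of $a'Y=0$ form an affine space. If there is a solution other than $a$, then there are at least $q-1$ such solutions. Hence
\begin{equation}\label{eq:union}
\norm{(1-\Pi_a^0)G_a}^2\le\frac1{q-1}\sum_{a'\ne a}\norm{\Pi_{a'}G_a}^2.
\end{equation}
After conjugating by $K_a$, we may assume that $a=a_0$. In the coordinates \eqref{eq:blocks}, the function $G_{a_0}$ is supported on matrices for which $Z$ is cyclic and $P_Z=f$.

Write $a'=(1,s)$. For $X$ in the support of $G_{a_0}$, let $\pi(X,s)$ be the proportion of $b\in\F^n$ for which $X+ba'$ is also in the support. The Cauchy--Schwarz inequality, applied on each coset $X+\F^na'$, gives
$$\norm{\Pi_{a'}G_{a_0}}^2\le\sum_X\abs{G_{a_0}(X)}^2\pi(X,s).$$
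The lower right block of $X+ba'$ is $Z+b's$, where $b'$ consists of the last $d$ coordinates of $b$. By \eqref{eq:rank-one} and Lemma~\ref{lem:cyclic}, its characteristic polynomial equals $f$ if and only if $\tilde s\,\widetilde{b'}=0$ in $R_f$. Thus $\pi(X,s)\le q^{-\deg(f/k)}$, where $k=\gcd(\tilde s,f)$. Summing over $s$, we get
$$\sum_s\pi(X,s)\le\sum_{k\mid f}\varphi(f/k)\,q^{-\deg(f/k)}\le2^d.$$
Substituting this in \eqref{eq:union} completes the proof.
\end{proof}

\subsection{The decoding measurement}

We call the following procedure, applied to a state in $L^2(\Mat_n(\F))$, \emph{the decoder}.
\begin{enumerate}
\item Perform the projective measurement given by the $\Pi_a^0$, for $a\in\cA$, and by $1-\Pi$. Stop if the outcome corresponds to $1-\Pi$.
\item If the outcome is $a$, measure $X$ and output $h_{X,a}$.
\end{enumerate}
The decoder does not depend on $f$. On a state $G$, it outputs $f$ with probability $\ip{M_fG}G$, where
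$$M_f=\sum_{a\in\cA}\Pi_a^0E_{a,f}\Pi_a^0,\qquad0\le M_f\le\Pi.$$

\begin{theorem}\label{thm:decoder}
For any reduced $f\in\cP_d$, its matrix state $\Phi$ satisfies
$$\norm{(1-\Pi)\Phi}^2\le\ip{(1-M_f)\Phi}\Phi\le5\eta.$$
\end{theorem}

\begin{proof}
The first inequality follows from $M_f\le\Pi$. For the second, put $\mu=\sqrt\eta+\sqrt{2^d/(q-1)}$. Since $(1-E_{a,f})G_a=0$, we have
\begin{align*}
(\Pi_a-\Pi_a^0)\Phi&=(1-\Pi_a^0)G_a+(1-\Pi_a^0)H_a,\\
(1-E_{a,f})\Pi_a^0\Phi&=(1-E_{a,f})\left(\Pi_a^0H_a-(1-\Pi_a^0)G_a\right).
\end{align*}
By Propositions~\ref{prop:estimates} and~\ref{prop:corank} and the triangle inequality, the squared norms in each line add up, over $a\in\cA$, to at most $\mu^2$. The first line yields
$$\norm{\Pi\Phi}^2=\sum_a\norm{\Pi_a\Phi}^2-\sum_a\norm{(\Pi_a-\Pi_a^0)\Phi}^2\ge\delta^2-\mu^2.$$
The second line then yields
$$\ip{(1-M_f)\Phi}\Phi=\delta-\norm{\Pi\Phi}^2+\sum_a\norm{(1-E_{a,f})\Pi_a^0\Phi}^2\le\delta-\delta^2+2\mu^2.$$
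This is at most $d/q+4\eta+2^{d+3}/q\le5\eta$.
\end{proof}

\section{Recovering a polynomial from queries}

We now prove the theorems stated in the introduction. We first convert $n$ queries into a state on matrices. Applying the decoder to it directly gives the result on noisy oracles. We then amplify the success probability without additional queries, and prove the matching lower bound. The circuits for the individual operations are described in Appendix~\ref{app:circuits}.

\subsection{From queries to matrices}\label{subsec:preparation}

Let $\xi\colon\F\to\C$ take values of absolute value one, and let $\phi_\xi=q^{-1/2}\sum_x\xi(x)\ket x$. One query to $L_f$, with the answer register in a Fourier basis state, prepares $\phi_\xi$ for the function $\xi_f=e^{2\pi iL_f/\ell}$.

Given $\phi_\xi^{\otimes n}$, we test whether the $n$ points are distinct, and stop if they are not. A tuple of distinct points is the same as a polynomial $g\in\cS_n$ together with a permutation, which records how the tuple differs from the sorted list of roots of $g$. The amplitudes do not depend on the permutation. Its register is therefore not entangled with the others, and we discard it. We are left with the vector
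$$u^\xi=\sqrt{n!}\,q^{-n/2}\sum_{g\in\cS_n}\Big(\prod_{g(x)=0}\xi(x)\Big)\ket g.$$
Its squared norm $n!\,\sigma\ge1-n^2/q$ is the probability of passing the test. Finally, we apply $\Lambda$.

\subsection{Noisy oracles}

\begin{theorem}\label{thm:noisy}
Let $0<\varepsilon\le1$ and $q\ge80\cdot128^d\,n!\,\varepsilon^{-2n}$. Suppose that $f\in\cP_d$ is reduced and that $\abs{\sum_x\xi(x)\overline\chi(f(x))}\ge\varepsilon q$. Then the procedure of Section~\ref{subsec:preparation}, followed by the decoder, outputs $f$ with probability at least $\varepsilon^{2n}/(5\,n!)$, using $(d\log q)^{O(1)}$ gates.
\end{theorem}

\begin{proof}
By \eqref{eq:reciprocity},
$$\ip{\Lambda u^\xi}\Phi=\ip{u^\xi}{u_f}=\frac1{\sqrt{n!}\,q^n}\sum_{\substack{x_1,\dots,x_n\in\F\\\text{distinct}}}\prod_{i=1}^n\xi(x_i)\overline\chi(f(x_i)).$$
At most $n^2q^{n-1}$ tuples have a repeated entry, so this has absolute value at least $(\varepsilon^n-n^2/q)/\sqrt{n!}$. By Theorem~\ref{thm:decoder}, we have $\norm{(1-M_f)\Phi}\le\sqrt{5\eta}$. The Cauchy--Schwarz inequality for the form defined by $M_f$ now gives
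$$\ip{M_f\Lambda u^\xi}{\Lambda u^\xi}^{1/2}\ge\abs{\ip{\Lambda u^\xi}{M_f\Phi}}\ge\frac{\varepsilon^n-n^2/q}{\sqrt{n!}}-\sqrt{5\eta}\ge\frac{\varepsilon^n}{2\sqrt{n!}}.$$
The exact procedure therefore outputs $f$ with probability at least $\varepsilon^{2n}/(4\,n!)$. The circuits in Appendix~\ref{app:circuits} change this by at most $1/q\le\varepsilon^{2n}/(20\,n!)$.
\end{proof}

\subsection{Amplification without further queries}

When $\xi=\xi_f$, the state that we have prepared is close to a multiple of $S\Phi$. Proposition~\ref{prop:estimates} and Theorem~\ref{thm:decoder} say that the plane spanned by $\Phi$ and $S\Phi$ is almost invariant under $\Pi$. This allows us to rotate $S\Phi$ into $\Phi$.

\begin{theorem}\label{thm:amplified}
There is a circuit with $\sqrt{n!}\,(d\log q)^{O(1)}$ gates which, for any reduced $f\in\cP_d$, takes $\phi_{\xi_f}^{\otimes n}$ as input and outputs $f$ with probability $1-O\left((n!)^2\eta\right)$.
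\end{theorem}

\begin{proof}
We may assume that $(n!)^2\eta\le1$, since otherwise there is nothing to prove. Then $nd/q\le1/4$ and $1/(2\,n!)\le\sigma\le1/2$. Note also that $n^2/q=O(\eta)$.

Consider the orthonormal vectors
$$v_0=\frac{S\Phi}{\sqrt{\sigma'}},\qquad v_1=\frac{(1-S)\Phi}{\sqrt{\delta-\sigma'}},$$
and let $V$ be their span. The test in Section~\ref{subsec:preparation} fails with probability $O(\eta)$. By \eqref{eq:reciprocity}, the normalized state that remains after a successful test has inner product $\sqrt{\sigma'/\sigma}$ with $v_0$. By \eqref{eq:norms}, it lies within $O(\sqrt\eta)$ of $v_0$.

Another orthonormal basis of $V$ is given by
$$\tau=\sqrt\sigma\,v_0+\sqrt{1-\sigma}\,v_1,\qquad\tau^\perp=\sqrt{1-\sigma}\,v_0-\sqrt\sigma\,v_1.$$
By \eqref{eq:norms}, the ratios $\sigma'/\sigma$ and $(\delta-\sigma')/(1-\sigma)$ are both $1+O(\eta)$. Comparing coefficients, we obtain
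$$\norm{\tau-\Phi}=O(\eta),\qquad\Big\|\tau^\perp-\frac{(S-\sigma)\Phi}{\sqrt{\sigma(1-\sigma)}}\Big\|=O(\eta).$$
Theorem~\ref{thm:decoder} gives $\norm{(1-\Pi)\tau}=O(\sqrt\eta)$, and Proposition~\ref{prop:estimates} gives $\norm{\Pi\tau^\perp}=O(\sqrt{\eta/\sigma})$. Hence
\begin{equation}\label{eq:almost-invariant}
\norm{\Pi v-\ip v\tau\tau}=O\left(\sqrt{n!\,\eta}\right)\norm v\qquad\text{for all }v\in V.
\end{equation}

We adjoin one qubit, in order to make the angle of rotation exact. Let
$$t=\Big\lceil\frac\pi{4\arcsin\sqrt\sigma}\Big\rceil=O(\sqrt{n!}),\qquad\beta=\frac\pi{4t+2}.$$
Then $\sin\beta\le\sqrt\sigma$, so there is a real unit vector $\ket w\in\C^2$ whose coefficient of $\ket1$ is $\sin\beta/\sqrt\sigma$. Define the reflections
$$U_0=2S\otimes\proj w-1,\qquad U_1=1-2\Pi\otimes\proj1.$$
Our circuit prepares the new qubit in the state $\ket w$, applies $(U_0U_1)^t$, and runs the decoder on the matrix register. None of these operations depends on $f$.

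To analyze the circuit, let $U_1'=1-2\proj\tau\otimes\proj1$. Both $U_0$ and $U_1'$ preserve $V\otimes\C^2$. On this space, $U_0$ is the reflection about the line spanned by $v_0\otimes\ket w$, because $Sv_0=v_0$ and $Sv_1=0$. The inner product of $v_0\otimes\ket w$ and $\tau\otimes\ket1$ is $\sin\beta$. Thus $U_0U_1'$ rotates the plane of these two vectors by the angle $2\beta$, as in \cite{BHMT}. Since $(2t+1)\beta=\pi/2$,
$$(U_0U_1')^t(v_0\otimes\ket w)=\tau\otimes\ket1.$$
All the intermediate vectors lie in $V\otimes\C^2$. By \eqref{eq:almost-invariant}, replacing the $t$ factors $U_1'$ by $U_1$, one at a time, changes the result by $O(t\sqrt{n!\,\eta})=O(n!\sqrt\eta)$.

The state passed to the decoder is therefore within $O(n!\sqrt\eta)$ of $\Phi\otimes\ket1$. By Theorem~\ref{thm:decoder}, its image under the contraction $(1-M_f)^{1/2}\otimes1$ has norm $O(n!\sqrt\eta)$. The square of this norm is the probability of not outputting $f$. The circuit consists of $O(t)$ of the operations in Appendix~\ref{app:circuits}, which gives the gate count.
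\end{proof}

\subsection{Optimality}

The following proposition is an instance of the bound in \cite{FGGS}. We include the proof, as we state it for all $\ell$.

\begin{proposition}\label{prop:lower}
Let $d\ge2$. A quantum algorithm making $t$ queries, possibly adaptively, recovers a uniformly random squarefree $f\in\cP_d$ with probability at most
$$\frac{(\ell-1)^t(q+t)^t}{t!\,(q^d-q^{d-1})}.$$
\end{proposition}

\begin{proof}
We postpone all measurements to the end. In the Fourier basis of the answer register, a query to a function $L\colon\F\to\Z/\ell\Z$ is diagonal, with entries $e^{2\pi icL(x)/\ell}$. The final state of the algorithm therefore has the form
$$v_L=\sum_ce^{2\pi i\sum_xc(x)L(x)/\ell}\,w_c,$$
where $c$ runs over the functions $\F\to\Z/\ell\Z$ supported on at most $t$ points, and the vectors $w_c$ do not depend on $L$. Let $Q$ be the projection onto their span. Then
$$\tr Q\le\sum_{i=0}^t\binom qi(\ell-1)^i\le(\ell-1)^t\binom{q+t}t\le\frac{(\ell-1)^t(q+t)^t}{t!}.$$
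If $(N_f)_f$ is the final measurement, then $\sum_f\ip{N_fv_{L_f}}{v_{L_f}}\le\sum_f\tr(N_fQ)\le\tr Q$. There are $q^d-q^{d-1}$ squarefree elements of $\cP_d$, and the result follows.
\end{proof}

We take $\ell=2$ and $t=d$, and combine this with Theorem~\ref{thm:amplified}.

\begin{corollary}\label{cor:exact}
Let $\chi$ be the Legendre symbol and fix $d\ge2$. With $d$ queries, the average success probability is at most $1/d!+o(1)$ as $q\to\infty$. For all sufficiently large odd $q$, the least number of queries needed to recover every squarefree $f\in\cP_d$ with probability at least $2/3$ is $d+1$.
\end{corollary}

For $\ell=2$, $t=n$ and $q\ge n^2$, the bound in Proposition~\ref{prop:lower} is $O(q/n!)$. Hence the need for $q$ to grow factorially with $d$ in Theorem~\ref{thm:main} is inherent to algorithms with $d+1$ queries.

\subsection{Interpolation from high powers}

Ivanyos, Karpinski, Santha, Saxena and Shparlinski \cite{IKSSS} considered an oracle that returns $f(x)^e$, where $e$ divides $q-1$. Using classical queries, they gave a quantum algorithm with running time $e^{d/2}(d\log q)^{O(1)}$. With quantum queries, the dependence on $e$ can be removed.

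\begin{corollary}\label{cor:powers}
There is an absolute constant $C$ with the following property. Let $q\ge(2d)^{Cd}$, let $e$ be a proper divisor of $q-1$, and let $f$ be monic of degree at most $d$. Given a quantum oracle for $x\mapsto f(x)^e$, one can find a monic $f_0$ such that $f/f_0$ is a $(q-1)/e$-th power in $\F(T)$, with probability at least $2/3$, using $(2d)^{O(d)}(\log q)^{O(1)}$ gates and oracle calls.
\end{corollary}

\begin{proof}
Choose $\chi$ of order $\ell=(q-1)/e$. Its kernel is the group of $e$-th roots of unity. We can thus compute $L_f(x)$ from $f(x)^e$ by a discrete logarithm, and prepare $\phi_{\xi_f}$ with two oracle calls. Write $f=f_0f_1^\ell$ with $f_0$ reduced. Then $\xi_f=\chi\circ f_0$ outside the roots of $f$.

We apply Theorem~\ref{thm:noisy} with $\varepsilon=1/2$, repeating it $(2d)^{O(d)}$ times for each of the degrees $1,\dots,d$. We add the polynomial $1$ to the list of outputs. With probability at least $0.9$, the list contains $f_0$.

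The polynomial $h=f_0$ satisfies $h(x)^e=f(x)^e$ at all but at most $d$ points. If $f/h$ is not an $\ell$-th power, then Lemma~\ref{lem:nonprincipal} and \eqref{eq:weil} give $\abs{\sum_x\chi(f(x))\overline\chi(h(x))}\le2d\sqrt q$. In this case, the equality holds at no more than $q/2+O(d\sqrt q)$ points. Testing each element of the list at $O(d\log2d)$ random points separates the two cases with probability at least $0.9$.
\end{proof}

\appendix

\section{Circuits for the basic operations}\label{app:circuits}

In this appendix, we explain how each of the operations used above can be carried out to error $\epsilon$ with $(d\log(q/\epsilon))^{O(1)}$ gates. We assume that $\F$ is given by an irreducible polynomial over its prime field, and that $\chi$ is given by its value on a generator of $\F^\times$.

We use two standard facts. First, a function computed by a bounded-error classical or quantum polynomial time algorithm can be evaluated in superposition, with exponentially small error and without leaving garbage \cite{BBBV}. If a bijection and its inverse are both such functions, then the bijection can be applied in place. Second, the Fourier transform on the additive group of $\F$ has a circuit of size polynomial in $\log(q/\epsilon)$ \cite{vDHI}. Applying it to each entry and transposing gives the Fourier transform on $\Mat_n(\F)$.

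The passage from a tuple of distinct points to a polynomial and a permutation is a bijection of the kind just described. In one direction, we sort and multiply. In the other, we use a randomized algorithm for finding the roots of a polynomial \cite[Chapter 14]{vzGG}.

To apply $\Lambda$, we prepare the uniform superposition over all matrices with first column $e_1$, and measure whether the matrix is invertible. This succeeds with probability greater than $1/4$ and does not involve the input, so we can repeat it until it succeeds. We then apply the phase $\overline\chi(\det K)$. This uses Euler's criterion when $\ell=2$, and Shor's algorithm for discrete logarithms \cite{Shor} in general. Lastly, we apply the bijection \eqref{eq:bijection}, under which $\det K=\kappa(X)$.

The condition $P_X\in\cS_n$ is equivalent to $P_X\mid T^q-T$, which can be tested by repeated squaring modulo $P_X$. This gives the reflection $U_0$. For the reflection $U_1$ and for the first step of the decoder, we pass to the Fourier basis and solve the linear system $aY=0$, $ae_1=1$. We record the solution if it is unique, and a failure symbol otherwise. For $U_1$, we use this record and the additional qubit to control a sign, and then erase the record. For the decoder, we measure the record. In both cases, we finish with the inverse Fourier transform.

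Our algorithms use $O(\sqrt{n!})$ of these operations. Taking $\epsilon$ to be a small constant multiple of $1/(q\,n!)$ changes every output probability by at most $1/q$, and each operation then costs $(d\log q)^{O(1)}$ gates.

\end{document}
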